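\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\dH}{\dist_{\mathcal H}}

\begin{document}

\title{A Single-Scale Proof of the Localization Bounds\\ for Multiparticle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Aizenman and Warzel on $n$ particles in $\Z^d$ with an iid random potential and a finite-range interaction. At strong disorder, and for weak interactions whenever the one-particle system is completely localized, the spectrum is pure point and the transition amplitudes decay exponentially in the Hausdorff distance, uniformly in time. The induction on $n$ is carried out for the Green function at fixed energy. Its step is one linear inequality, and no sequence of length scales is used. The resulting disorder threshold does not depend on the strength of the interaction.
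\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{On the existing proofs of multiparticle localization}

Anderson localization of a fixed number of interacting particles was first established by Chulaevsky and Suhov \cite{CS1,CS2}, through multiscale analysis, and by Aizenman and Warzel \cite{AW}, through the fractional moment method of \cite{AM,ASFH}. The multiscale approach has since been simplified and extended in several ways \cite{C1,KN,Ek,BM}, and it accommodates more singular distributions of the potential. As far as we know, however, an exponential bound on the averaged transition amplitudes has been obtained only through fractional moments.

The argument of \cite{AW} was presented anew for two particles in \cite{C2}, and extended to the continuum in \cite{FW}. These works keep its architecture. Information on subsystems is passed to the full system through eigenfunction correlators, which have to be converted to and from Green functions. Clustered configurations are then controlled by a nonlinear rescaling inequality along a sequence of length scales. Our purpose is to prove the theorem of \cite{AW} without either of these steps.

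\subsection{Statement of the main result}

A configuration of $n$ particles is a point $\bx=(x_1,\dots,x_n)\in(\Z^d)^n$. We write $X=\{x_1,\dots,x_n\}$ for the set which it occupies, $\diam\bx$ for the diameter of $X$, and $N_u(\bx)$ for the number of its particles at the site $u$. Distances in $\Z^d$ and in $(\Z^d)^n$ are taken in the maximum norm; the Euclidean norm would change only the constants. The Hausdorff distance of two configurations is
\[
\dH(\bx,\by):=\max\Big\{\max_j\dist(x_j,Y),\ \max_j\dist(y_j,X)\Big\}.
\]

The Hamiltonian acts in $\ell^2((\Z^d)^n)$ as
\begin{equation}
H^{(n)}=\sum_{j=1}^n\big[-\Delta_j+\lambda V(x_j)\big]+\U(\bx;\balpha),
\end{equation}
where $\Delta$ is the lattice Laplacian, $\lambda>0$, $\balpha=(\alpha_2,\dots,\alpha_p)\in\R^{p-1}$, and
\[
\U(\bx;\balpha)=\sum_{k=2}^p\alpha_k\sum_{\substack{M\subset\Z^d:\ |M|=k\\ \diam M\le\ell_U}}U_M\big((N_u(\bx))_{u\in M}\big).
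\]
Here $|U_M|\le1$, and $U_M$ vanishes unless all sites of $M$ are occupied. We use only two consequences of this form. With $|\balpha|:=\max_k|\alpha_k|$, and for any partition of $\{1,\dots,n\}$ into sets $J$ and $K$,
\begin{equation}\label{U}
|\U(\bx)|\le 2^n|\balpha|,\qquad
\U(\bx)=\U(\bx_J)+\U(\bx_K)\quad\text{if }\dist(X_J,X_K)>\ell_U .
\end{equation}

The variables $V(u)$ are iid, with a density which for some $\kappa<\infty$ satisfies
\begin{equation}\label{cauchy}
\varrho(v)\le\frac{\kappa}{\pi(1+v^2)} .
\end{equation}
In particular $\E|V(0)|^t<\infty$ for $0<t<1$. Condition \eqref{cauchy} is weaker than Assumption A1 of \cite{AW}. There $V(0)$ has exponential moments and $\varrho(v)\le K\,\mathbb P(|V(0)-v|\le E_0)$, which gives $\varrho(v)\le K\,\E[e^{|V(0)|}]\,e^{E_0-|v|}$.

Complete localization of one particle is understood as in \cite[Def.~3.3]{AW}. Let $G^{(1)}_\Omega$ be the Green function of the restriction of $H^{(1)}$ to $\Omega\subset\Z^d$. We fix $\lambda_*>0$ and any set $\cL\subset[\lambda_*,\infty)$, possibly empty, for which there are $t\in(0,1)$ and $A_1,\xi_1<\infty$ with
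\begin{equation}\label{one}
\frac1{|I|}\int_I\E\,|G^{(1)}_\Omega(u,v;E)|^t\,dE\le A_1e^{-|u-v|/\xi_1}
\end{equation}
for all $\lambda\in\cL$, all finite $\Omega\ni u,v$, and all bounded intervals $I$ with $|I|\ge1$. For $0<\delta\le\delta_0:=\min\{1,\lambda_*/2\}$ let
\begin{equation}
\Gamma_\delta:=\big\{(\lambda,\balpha):\ \lambda>1/\delta\big\}\ \cup\ \bigcup_{\lambda_0\in\cL}\big\{(\lambda,\balpha):\ |\lambda-\lambda_0|+|\balpha|<\delta\big\}.
\end{equation}
These sets are open and increase with $\delta$. On all of them $\lambda\ge\delta_0$.

\begin{theorem}\label{main}
For each $n$ and $p$ there are $\delta>0$ and $A,\xi<\infty$ such that the following holds for all $(\lambda,\balpha)\in\Gamma_\delta$ and all $k\in\{1,\dots,n\}$.
\begin{enumerate}
\item Almost surely $H^{(k)}$ has only pure point spectrum, with an orthonormal basis of eigenfunctions which decay exponentially in $\dH$. Moreover, each eigenspace is spanned by normalized eigenfunctions $\psi$ with
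\begin{equation}\label{ef}
|\psi(\bx)|^2\le Z(\omega)\,(1+|\bx_\psi|)^{2kd+2}\,e^{-\dH(\bx,\bx_\psi)/(2\xi)},
\end{equation}
where $\E Z<\infty$ and $\bx_\psi$ is a configuration with $|\psi(\bx_\psi)|^2\ge c\,(1+|\bx_\psi|)^{-kd-1}$, $c=c(k,d)>0$.
\item For all $\bx,\by\in(\Z^d)^k$, with the supremum taken over Borel functions,
\begin{equation}\label{dyn}
\E\Big[\sup_{\|f\|_\infty\le1}\big|\langle\delta_\bx,f(H^{(k)})\,\delta_\by\rangle\big|\Big]\le A\,e^{-\dH(\bx,\by)/\xi}.
\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Thm.~1.1]{AW} when $\cL$ is the half-line $(\lambda_1,\infty)$ of uniform one-particle localization used there. Indeed, $\Gamma_\delta$ contains the strong disorder regime $(1/\delta,\infty)\times\R^{p-1}$ and the weak interaction regime $\cL\times\{|\balpha|\le\delta/2\}$. One may also take $\cL=\{\lambda_0\}$ for any single $\lambda_0$ at which \eqref{one} holds. The union of the resulting open sets covers all such $\lambda_0$, with locally uniform constants.

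\subsection{Comments on the proof}

From \cite{AW} we keep the induction on $n$ and its guiding picture: a configuration which is spread out consists of independent subsystems, and one which is not behaves like a single particle. Three changes shorten the argument.

\emph{i.} The induction hypothesis is a bound on the Green function at every fixed energy. It passes to a pair of distant subsystems by conditioning on one of them (Lemma~\ref{spread}). Correlators therefore drop out of the induction.

\emph{ii.} Each configuration is enclosed in a box whose size is adapted to its own diameter. Leaving a large box is costly by the induction hypothesis, and leaving one of the minimal size $L$ is costly by the choice of parameters. These costs are summable over all configurations. One linear inequality then gives exponential decay (Section~\ref{sec:proof}), in place of the rescaling analysis of \cite[Sec.~6]{AW}.

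\emph{iii.} Both averaging estimates which we need follow from one identity for the Cauchy distribution (Lemma~\ref{apriori}). The correlator is then bounded directly in infinite volume (Lemma~\ref{corr}). This replaces the weak $L^1$ estimate, Boole's formula, the Feynman--Kac bound, the analytic perturbation theory and the infinite volume limit used in \cite{AW}.

Most of the individual devices have precedents. The conditioning in \emph{i} is the one used for partially interactive boxes in multiscale analysis \cite{CS2,KN}. The double resolvent expansion in \emph{ii}, with an averaged shell between two independent factors, comes from \cite{ASFH}. Lemma~\ref{apriori} combines Lloyd's formula \cite{Ll} with the classical proof of Kolmogorov's theorem on conjugate functions \cite{Du}; its second part is the familiar spectral averaging bound \cite{SW}. In Lemma~\ref{corr}, the use of a small set of exceptional energies goes back to \cite{MS} (see also \cite{ETV,C1}), and the average over the potential at a distant particle is used as in \cite{FW}. The choice of eigenfunctions in the Appendix is that of \cite[App.~B]{AW}. None of the results of these papers is assumed below.

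\section{Finiteness of fractional moments}

We call \emph{domain} a product set $D=\Omega_1\times\dots\times\Omega_n$ with $\Omega_j\subset\Z^d$. Intersections of domains are domains. Let $H_D$ be the restriction of $H^{(n)}$ to $\ell^2(D)$, and $\mu_\by$ its spectral measure in the vector $\delta_\by$. For finite $D$ let
\[
G_D(\bx,\by;z):=\langle\delta_\bx,(H_D-z)^{-1}\delta_\by\rangle=G_D(\by,\bx;z).
\]
At a fixed real energy $E$ this is defined almost surely, since $\det(H_D-E)$ is a non-zero polynomial in the potentials. The energy will often be omitted from the notation.

For a finite domain $B\subset D$, let $\partial B$ be the set of pairs $(\bw,\bw')\in B\times(D\setminus B)$ which differ by one step of one particle. Thus $|\partial B|\le2nd|B|$. If $E\notin\sigma(H_B)$ and a function $\psi$ on $D$ satisfies $H_D\psi=E\psi$ at the points of $B$, then
\begin{equation}\label{geo}
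\psi(\bx)=\sum_{(\bw,\bw')\in\partial B}G_B(\bx,\bw;E)\,\psi(\bw'),\qquad\bx\in B,
\end{equation}
as one sees by moving the terms with $\bw'\notin B$ to the right side of the equation. This applies in particular to $\psi=G_D(\cdot,\by;E)$ when $\by\notin B$.

Throughout, $\lambda\ge\delta_0$. The constants $C,c\in(0,\infty)$ may change from line to line. They depend only on $n,d,\ell_U,\kappa,\lambda_*$ and the constants in \eqref{one}.

\begin{lemma}\label{apriori}
Let $S\subset\Z^d$ consist of one or two sites, and let $\E_S$ be the average over $(V(u))_{u\in S}$ with the other potentials held fixed. Suppose that each of $\bx,\by\in D$ has a particle in $S$.
\begin{enumerate}
\item If $D$ is finite, $0<t<1$ and $\im z\ge0$, then almost surely
\begin{equation}\label{fm}
\E_S\,|G_D(\bx,\by;z)|^t\le\frac{2\kappa^2}{\cos(\pi t/2)}\,\lambda^{-t}.
\end{equation}
\item For any domain $D$ and any Borel set $I\subset\R$,
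\begin{equation}\label{av}
\E_S\,\mu_\by(I)\le\frac{\kappa^2}{\pi\lambda}\,|I| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the configurations with a particle in $S$. Fix $\phi=P\phi\ne0$ and $\im z>0$. The variables $v_u=V(u)$, $u\in S$, enter $H_D$ through the term $\lambda\sum_{u\in S}v_uN_u$. Hence
\[
g(v):=\langle\phi,\psi\rangle,\qquad\psi:=(H_D-z)^{-1}\phi,
\]
extends to a bounded holomorphic function on $\{\im v_u\le0,\ u\in S\}$. There
\[
\im g=\im z\,\|\psi\|^2+\lambda\sum_{u\in S}|\im v_u|\,\langle\psi,N_u\psi\rangle>0 .
\]
Let $g_0$ be the value of $g$ at the point where all $v_u=-i$. At this point $|g_0|\ge\im g_0\ge\lambda\|P\psi\|^2$ and $|g_0|\le\|\phi\|\,\|P\psi\|$, so that
\[
|g_0|\le\|\phi\|^2/\lambda .
\]

By the residue theorem, the average of a bounded holomorphic function on the closed lower half-plane against $dv/(\pi(1+v^2))$ is its value at $-i$. We apply this in each variable to $g$ and to the principal power $(-ig)^t$, whose real part is at least $\cos(\pi t/2)|g|^t$. With \eqref{cauchy} we get
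\[
\E_S\im g\le\kappa^2|g_0|,\qquad \cos(\pi t/2)\,\E_S|g|^t\le\kappa^2|g_0|^t .
\]
For $\phi=\delta_\by$, the first bound gives \eqref{av} by Stieltjes inversion. The second gives \eqref{fm}, because $4G_D(\bx,\by;z)$ is the difference of the functions $g$ for $\phi=\delta_\bx\pm\delta_\by$. Real $z$ are reached by Fatou's lemma.
\end{proof}

Taking $S=\{x_1,y_1\}$ shows that \eqref{fm} bounds the full expectation for every pair $\bx,\by\in D$.

\section{From the Green function to the eigenfunction correlator}

For any domain $D$, finite or not, the eigenfunction correlator is
\[
Q_D(\bx,\by):=\sup_{\|f\|_\infty\le1}|\langle\delta_\by,f(H_D)\,\delta_\bx\rangle| .
\]
It is the total variation of a spectral measure. It is measurable, symmetric in $\bx$ and $\by$, and at most $1$.

\begin{lemma}\label{corr}
Let $\bx,\by\in D$, let $r\ge0$ be an integer, and suppose that $\by$ has a particle at a site $u$ with $\dist(u,X)>r$. Put $B=\{\bw\in D:|\bw-\bx|\le r\}$. Assume that for some $t\in(0,1)$ and $\gamma>0$
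\[
\int_I\E\,|G_B(\bx,\bw;E)|^t\,dE\le\gamma\,|I|
\]
for all $\bw\in B$ with $|\bw-\bx|=r$ and all bounded intervals with $|I|\ge1$. Then
\[
\E\,Q_D(\bx,\by)\le C\,|B|\,\gamma^{1/16}.
\]
\end{lemma}

\begin{proof}
We may assume $\gamma\le1$. Let $T:\ell^2(D)\to L^2(\mu_\by)$ be the orthogonal projection onto the cyclic subspace of $\delta_\by$, followed by the unitary map $f(H_D)\delta_\by\mapsto f$. It is a contraction which turns $H_D$ into multiplication by $E$. Hence the functions $\psi_E(\bw):=(T\delta_\bw)(E)$ satisfy
\[
\int|\psi_E(\bw)|^2\,\mu_\by(dE)\le1,\qquad
\langle\delta_\by,f(H_D)\delta_\bx\rangle=\int f(E)\,\psi_E(\bx)\,\mu_\by(dE).
\]
Applying $T$ to the finite sums $H_D\delta_\bw$ shows that $H_D\psi_E=E\psi_E$ pointwise on $D$, for $\mu_\by$-almost every $E$.

Consider the set of exceptional energies
\[
\cE:=\sigma(H_B)\cup\big\{E:\ |G_B(\bx,\bw;E)|>\gamma^{1/2}\text{ for some }(\bw,\bw')\in\partial B\big\}.
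\]
Using the Schwarz inequality on $\cE$ and \eqref{geo} on its complement, we find
\begin{equation}\label{Qsplit}
Q_D(\bx,\by)\le\int|\psi_E(\bx)|\,\mu_\by(dE)\le\mu_\by(\cE)^{1/2}+\gamma^{1/2}|\partial B| .
\end{equation}

Let $I$ be the interval with center $\U(\by)$ and radius $a=(1+\lambda)\gamma^{-1/4}$. We have $\|(H_D-\U(\by))\delta_\by\|\le4nd+\lambda\sum_j|V(y_j)|$. The inequalities of Chebyshev and Jensen therefore give
\[
\E\,\mu_\by(\R\setminus I)\le a^{-1/2}\,\E\,\|(H_D-\U(\by))\delta_\by\|^{1/2}\le C\gamma^{1/8}.
\]
No configuration in $B$ has a particle at $u$, so $\cE$ does not depend on $V(u)$. Also, $|\bw-\bx|=r$ for each $(\bw,\bw')\in\partial B$. By \eqref{av} with $S=\{u\}$ and Chebyshev's inequality,
\[
\E\,\mu_\by(\cE\cap I)\le\frac C\lambda\,\E\,|\cE\cap I|\le\frac C\lambda\,|\partial B|\,\gamma^{1-t/2}\,|I|\le C|B|\,\gamma^{1/4}.
\]
Thus $\E\,\mu_\by(\cE)\le C|B|\gamma^{1/8}$, and the claim follows from \eqref{Qsplit}.
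\end{proof}

For one particle, the lemma with $r=|u-v|-1$ turns \eqref{one} into
\begin{equation}\label{Qone}
\E\,Q^{(1)}_\Omega(u,v)\le Ce^{-\nu|u-v|}\qquad(\lambda\in\cL,\ u,v\in\Omega\subset\Z^d)
\end{equation}
with some $\nu>0$. If $\cL$ is empty we set $\nu=1$.

\section{Two sources of decay}

From now on $s:=1/4$. By \eqref{fm} and H\"older's inequality, a product of up to three factors of the form $|G|^s$ has expectation at most $C$. The statement which we prove by induction is the following.

\begin{theorem}\label{green}
There are $\delta_0\ge\delta_1\ge\delta_2\ge\dots>0$ and, for each $n$, constants $C_n,\theta_n\in(0,\infty)$ such that
\begin{equation}\label{G}
\E\,|G_D(\bx,\by;E)|^s\le C_n\,|D|\,e^{-\theta_n|\bx-\by|}
\end{equation}
for all $(\lambda,\balpha)\in\Gamma_{\delta_n}$, all finite domains $D\subset(\Z^d)^n$, all $\bx,\by\in D$ and all $E\in\R$.
\end{theorem}

The factor $|D|$ is harmless, since the bound will be applied only in boxes of radius $|\bx-\by|$. This section provides the two estimates which enter the induction step. In both, $D$ is any finite domain, $\bx,\by\in D$ and $E\in\R$.

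\subsection{Configurations which are spread out}

The first estimate is the counterpart of \cite[Thm.~5.3]{AW}.

\begin{lemma}\label{spread}
Suppose that \eqref{G} holds for fewer than $n$ particles. Then for $n$ particles and $(\lambda,\balpha)\in\Gamma_{\delta_{n-1}}$,
\begin{equation}
\E\,|G_D(\bx,\by;E)|^s\le C\exp\big(-c\min\{|\bx-\by|,\diam\bx\}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the minimum in the exponent. For $m\le2n\ell_U$ the claim follows from \eqref{fm}; this includes the case $n=1$. So let $m>2n\ell_U$.

Join two particles of $\bx$ if their distance is less than $m/n$. Since $\diam\bx\ge m$, the resulting graph is not connected. Hence there is a partition into non-empty sets $J,K$ with $\dist(X_J,X_K)\ge m/n$. Put $r=\lfloor m/(4n)\rfloor$ and
\[
B=\{\bw\in D:|\bw-\bx|\le r\}=B_J\times B_K .
\]
The sites accessible to the two groups of particles are at least $m/(2n)>\ell_U$ apart. By \eqref{U},
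\[
H_B=H_{B_J}\otimes1+1\otimes H_{B_K},
\]
and the two operators on the right are independent.

Let $(\bw,\bw')\in\partial B$. Then $|\bw-\bx|=r$, say $|\bw_J-\bx_J|=r$. Expanding in an orthonormal eigenbasis of $H_{B_K}$, with eigenvalues $E_1\le\dots\le E_{|B_K|}$, gives
\[
|G_B(\bx,\bw;E)|\le\sum_{i=1}^{|B_K|}|G_{B_J}(\bx_J,\bw_J;E-E_i)| .
\]
Conditioned on $H_{B_K}$, the energies $E-E_i$ are fixed, and the induction hypothesis applies to each term. Thus
\[
\E\,|G_B(\bx,\bw)|^s\le C|B|\,e^{-\theta r},\qquad\theta:=\min_{k<n}\theta_k .
\]
As $\by\notin B$, equation \eqref{geo} and the Schwarz inequality yield
\begin{align*}
\E\,|G_D(\bx,\by)|^s&\le\sum_{(\bw,\bw')\in\partial B}\Big(\E\,|G_B(\bx,\bw)|^s\Big)^{1/2}\Big(\E\,|G_B(\bx,\bw)|^s|G_D(\bw',\by)|^{2s}\Big)^{1/2}\\
&\le C|B|^{3/2}e^{-\theta r/2}.
\end{align*}
Since $|B|\le(2r+1)^{nd}$, this proves the claim.
\end{proof}

\subsection{Strong disorder and weak interactions}

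\begin{lemma}\label{start}
For all $\delta\le\delta_0$ and $(\lambda,\balpha)\in\Gamma_\delta$, with $C$ independent of $\delta$,
\begin{equation}
\E\,|G_D(\bx,\by;E)|^s\le C\big(|D|\,\delta^s+\delta^{-s}e^{-s\nu|\bx-\by|}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda>1/\delta$ this is contained in \eqref{fm}. Otherwise $|\lambda-\lambda_0|+|\balpha|<\delta$ for some $\lambda_0\in\cL$. Let $H^0_D$ be the operator with parameters $(\lambda_0,\mathbf 0)$, and let
\[
G^0:=(H_D^0-E-i\delta)^{-1}=i\int_0^\infty e^{i\tau E-\delta\tau}\,e^{-i\tau H^0_D}\,d\tau .
\]
The operator $e^{-i\tau H^0_D}$ is a tensor product of one-particle unitaries. Hence, for every $j$, $|G^0(\bx,\by)|\le\delta^{-1}Q^{(1)}_{\Omega_j}(x_j,y_j)$, with the correlator taken at $\lambda_0$. By \eqref{Qone},
\[
\E\,|G^0(\bx,\by)|^s\le C\delta^{-s}e^{-s\nu|\bx-\by|}.
\]
The difference $H_D-H^0_D$ is multiplication by a function $W$, and by \eqref{U} we have $|W(\bw)|\le\delta\,(2^n+\sum_j|V(w_j)|)$. The resolvent identity reads
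\[
G_D(\bx,\by;E)=G^0(\bx,\by)-\sum_{\bw\in D}G^0(\bx,\bw)\,\big(W(\bw)+i\delta\big)\,G_D(\bw,\by;E).
\]
By H\"older's inequality, \eqref{fm} and $\E|V(0)|^{3s}<\infty$, each term of the sum has $s$-th moment at most $C\delta^s$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The induction step}

\begin{proof}[Proof of Theorem~\ref{green}]
Assume the theorem for fewer than $n$ particles; for $n=1$ there is nothing to assume. With $c$ the rate in Lemma~\ref{spread}, set
\[
\theta:=\min\{c/4,\ \nu/32\},\qquad\delta_n:=e^{-\nu L/4}.
\]
The integer $L\ge1$ will be chosen at the end, and is at least so large that $\delta_n\le\delta_{n-1}$. Until then no constant $C$ depends on $L$.

Fix $(\lambda,\balpha)\in\Gamma_{\delta_n}$, an energy $E$, a finite domain $D_0$ and $\by\in D_0$. For $\bx\in D_0$ define
\begin{gather*}
h(\bx):=\max_j\dist(x_j,Y),\qquad R(\bx):=\max\{L,\ 2\diam\bx\},\\
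\Phi(\bx):=e^{\theta h(\bx)}\max_{D}\,\E\,|G_D(\bx,\by)|^s,
\end{gather*}
where $D$ ranges over the domains in $D_0$ which contain $\bx$ and $\by$. By \eqref{fm}, $\Phi$ is finite. We estimate $\Phi(\bx)$ in two cases, writing $h=h(\bx)$ and $R=R(\bx)$.

\medskip\noindent
\emph{Case 1: $h\le R+1$.} If $R=L$ we use \eqref{fm}. Otherwise $\diam\bx\ge(h-1)/2$, while always $|\bx-\by|\ge h$, and we use Lemma~\ref{spread}. Either way,
\begin{equation}\label{near}
\Phi(\bx)\le Ce^{\theta L}.
\end{equation}

\medskip\noindent
\emph{Case 2: $h\ge R+2$.} Choose $u\in X$ with $\dist(u,Y)=h$. Let $\Lambda\subset\Lambda^+$ be the cubes in $\Z^d$ with center $u$ and radii $R$ and $R+1$. For $D$ as above, consider the domains
\[
B:=D\cap\Lambda^n\ni\bx,\qquad B':=D\cap(\Z^d\setminus\Lambda^+)^n\ni\by .
\]
Applying \eqref{geo} first in $B$ and then in $B'$, we obtain
\begin{equation}\label{twice}
G_D(\bx,\by)=\sum_{(\bw,\bw')\in\partial B}\ \sum_{(\bv,\bv')\in\partial B'}G_B(\bx,\bw)\,G_D(\bw',\bv')\,G_{B'}(\bv,\by).
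\end{equation}
Each of $\bw'$ and $\bv'$ has a particle in the shell $\Lambda^+\setminus\Lambda$. (In particular $\bw'\notin B'$, as the second application requires.) The two outer factors do not depend on the potential in this shell, and they are independent of each other. Averaging first over these one or two sites of the shell, with \eqref{fm}, gives
\begin{equation}\label{factor}
\E\,|G_D(\bx,\by)|^s\le C\sum_{(\bw,\bw')\in\partial B}\E\,|G_B(\bx,\bw)|^s\sum_{(\bv,\bv')\in\partial B'}\E\,|G_{B'}(\bv,\by)|^s .
\end{equation}

In the first sum, $\bw$ has a particle at distance $R$ from $u$, so $|\bw-\bx|\ge R-\diam\bx\ge R/2$. If $R=2\diam\bx$ we apply Lemma~\ref{spread}, and if $R=L$ we apply Lemma~\ref{start} with $\delta=\delta_n$. In both cases
\[
\E\,|G_B(\bx,\bw)|^s\le CR^{nd}e^{-2\theta R},
\]
and there are at most $CR^{nd}$ terms.

In the second sum, $\bv$ belongs to the set $\mathcal N(\bx)$ of configurations in $D_0$ with a particle at distance $R+2$ from $u$. Thus $h(\bv)\ge h-R-2$, and each $\bv$ occurs at most $2nd$ times. Since $B'$ is one of the domains in the definition of $\Phi(\bv)$, we conclude from \eqref{factor} that
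\begin{equation}\label{far}
\Phi(\bx)\le CR^{2nd}e^{-\theta R}\sum_{\bv\in\mathcal N(\bx)}\Phi(\bv).
\end{equation}

\medskip\noindent
\emph{Summation.} Given $\bv$ and $R$, there are at most $n(4R+5)^{nd}$ configurations $\bx$ with $R(\bx)=R$ and $\bv\in\mathcal N(\bx)$, because such an $\bx$ lies entirely within distance $2R+2$ of one particle of $\bv$. Summing \eqref{near} and \eqref{far} over $\bx$ therefore gives
\begin{equation}\label{linear}
\sum_{\bx\in D_0}\Phi(\bx)\le Ce^{\theta L}|D_0|+\Big(C\sum_{R\ge L}R^{3nd}e^{-\theta R}\Big)\sum_{\bv\in D_0}\Phi(\bv).
\end{equation}
We now fix $L$ so large that the bracket is at most $1/2$. Then $\sum_\bx\Phi(\bx)\le C|D_0|$, and in particular
\[
\E\,|G_{D_0}(\bx,\by)|^s\le C|D_0|\,e^{-\theta h(\bx)} .
\]
If $h(\bx)\ge|\bx-\by|/2$, this is \eqref{G} with $\theta_n=\theta/2$. If not, then $\diam\by\ge|\bx-\by|-h(\bx)>|\bx-\by|/2$, and \eqref{G} follows from Lemma~\ref{spread} with $\bx$ and $\by$ interchanged.
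\end{proof}

\subsection{Dynamical and spectral localization}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\delta=\delta_n$, so that \eqref{G} holds on $\Gamma_\delta$ for every $k\le n$. Let $\bx,\by\in D=(\Z^d)^k$. Since $Q_D\le1$, we may assume that $r:=\dH(\bx,\by)-1\ge0$. Since $Q_D$ is symmetric, we may assume that $\by$ has a particle at distance $r+1$ from $X$. By \eqref{G}, Lemma~\ref{corr} applies with $t=s$ and $\gamma=C_k(2r+1)^{kd}e^{-\theta_kr}$. This gives \eqref{dyn}, with $\xi=32/\min_{k\le n}\theta_k$. The spectral assertion follows from \eqref{dyn} by the standard argument in the Appendix.
\end{proof}

\appendix
\section{Spectral consequences of the correlator bound}

Write $H=H^{(k)}$ and $Q$ for its correlator. Let $q(\by)=c\,(1+|\by|)^{-kd-1}$, with $c$ such that $\sum_\by q(\by)=1$. At most $k^k(2r+1)^{kd}$ configurations lie within Hausdorff distance $r$ of a given one. Hence, by \eqref{dyn},
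\[
Z_0:=\sum_{\bx,\by}q(\by)\,e^{\dH(\bx,\by)/(2\xi)}\,Q(\bx,\by)
\]
has finite mean. We fix a realization with $Z_0<\infty$.

Let $P_c$ be the projection onto the continuous subspace of $H$, and let $\phi_\tau=e^{-i\tau H}P_c\delta_\by$. Then $|\phi_\tau(\bx)|^2\le Q(\bx,\by)$, which is summable in $\bx$. Wiener's theorem states that $T^{-1}\int_0^T|\hat\mu(\tau)|^2d\tau\to0$ as $T\to\infty$ for every finite complex measure $\mu$ without atoms. With dominated convergence it gives
\[
\|P_c\delta_\by\|^2=\lim_{T\to\infty}\sum_\bx\frac1T\int_0^T|\phi_\tau(\bx)|^2\,d\tau=0 .
\]
As $\by$ is arbitrary, the spectrum is pure point.

Let $P$ be the projection onto an eigenspace. For each $\by$ with $\|P\delta_\by\|^2\ge q(\by)$, put $\psi=P\delta_\by/\|P\delta_\by\|$ and $\bx_\psi=\by$. Then $|\psi(\by)|^2\ge q(\by)$, and
\[
|\psi(\bx)|^2\le\frac{Q(\bx,\by)}{q(\by)}\le\frac{Z_0}{q(\by)^2}\,e^{-\dH(\bx,\by)/(2\xi)},
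\]
which is \eqref{ef}. These functions span the eigenspace. Indeed, a unit vector $\phi=P\phi$ orthogonal to all of them would satisfy $|\phi(\by)|^2=|\langle P\delta_\by,\phi\rangle|^2<q(\by)$ for every $\by$, contradicting $\sum_\by q(\by)=1$. Finally, the Gram--Schmidt procedure yields an orthonormal basis of finite linear combinations of these functions. By the triangle inequality for $\dH$, each of them decays exponentially at the same rate.

\end{document}
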